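\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\kk}{{\bf k}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Class Groups of Almost All Kummer Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Coates and Venjakob asked whether the unramified
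Iwasawa module of a Kummer $\zp$-extension of $\Q(\mu_{p^\infty})$ is
pseudo-null. We prove a stronger statement for almost all such extensions with
rational radicand. For a set of integers $a$ of density one, and for all but
finitely many $j$ given $a$, the unramified Iwasawa module of
$\Q(\mu_{p^\infty},(p^ja)^{1/p^\infty})$ is finitely generated over $\zp$. The
$p$-ranks of class groups are thus bounded in these two-dimensional towers,
although the modules have rank at least of the order of $(\log\log a)^2$. No
regularity hypothesis is made, and $\Q$ may be replaced by any Galois number
field containing $\mu_p$ whose cyclotomic $\mu$-invariant vanishes. The proof
shows that, for almost all $a$, the cup products of $a$ with universal norms
from a fixed tower generate a subgroup of finite index in an Iwasawa module
modulo $p$.
\end{abstract}

\section{Introduction}

\subsection{Pseudo-nullity over Kummer extensions}

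Let $p$ be an odd prime, $K$ a number field containing $\mu_p$, and
$K_\infty=K(\mu_{p^\infty})$. For an algebraic extension $L$ of $K_\infty$,
write $\mc{Z}_L$ for the Galois group of its maximal unramified abelian pro-$p$
extension. For a radicand $\alpha$, put
$$
  L_\alpha=K_\infty(\alpha^{1/p^\infty}).
$$
These fields, the false Tate curve extensions, are the first examples in
noncommutative Iwasawa theory. By analogy with a conjecture of Greenberg
\cite[Conjecture 3.5]{greenberg}, Coates and Venjakob asked whether their
modules $\mc{Z}_L$ are pseudo-null (see \cite{venjakob} and
\cite[Section 7]{massey}). If $K_\infty/K$ has $\mu$-invariant zero, this
means that $\mc{Z}_L$ is torsion over $\zp[[\Gal(L/K_\infty)]]$.

Sharifi \cite{massey} related the question to Massey products. He showed that
the answer can be negative for a CM $\zp$-extension of $K_\infty$, and he
conjectured that it is positive for $K=\Q(\mu_p)$ when $L$ is generated by roots
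of $p$-units \cite[Conjecture 7.6]{massey}. In the CM case failure is the rule:
Hachimori and Sharifi \cite{hs} proved that the rank of $\mc{Z}_L^-$ grows with
the tame ramification (see also \cite{kataoka}). The positive results known to
us depend on the smallness of a class group or on the nonvanishing of a cup
product, which is checked field by field. For instance, the answer is positive
for $K=\Q(\mu_p)$ and $\alpha=p$ when $p<1000$ \cite{eis}.

We answer the question for almost all rational radicands. Throughout, ``almost
all $a$'' means all positive integers $a$ outside a set of natural density zero.

\begin{thmA}
Let $K/\Q$ be a finite Galois extension containing $\mu_p$, and assume that
$K_\infty/K$ has $\mu$-invariant zero. Fix $b\in\Q^\times$ with $b\ne\pm1$.
For almost all $a$, the following holds for all but finitely many
$(i:j)\in{\bf P}^1(\qp)$. If $L=L_\alpha$ with $\alpha=a^ib^j$, then
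$\mc{Z}_L$ is finitely generated over $\zp$. In particular, $\mc{Z}_L$ is
pseudo-null, and the class groups of the number fields in $L$ have bounded
$p$-rank.
\end{thmA}

The hypothesis on $\mu$ is necessary for the conclusion. It holds for abelian
$K$ \cite{fw}, so the theorem is unconditional for $\Q(\mu_p)$, whether or not
$p$ is regular. It implies that, for almost all $n$, the conclusion holds for
all radicands in $\Z[1/pn]^\times\otimes\zp$ outside a set of measure zero
(Corollary \ref{haar}). It also applies to fine Selmer groups of abelian
varieties (Corollary \ref{fine}). The modules involved are large: if $s\ge3$
primes other than $p$ occur in $\alpha$, then $\mc{Z}_L$ has $\zp$-rank at least
$(s-3)^2$ (Proposition \ref{large}).

We do not determine the finitely many exceptions. In particular, we do not prove
that $\alpha=a$ itself is almost never one of them. Nor do we settle Sharifi's
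conjecture, in which there is no tame ramification to vary. We do show that it
becomes true, for the nonabelian towers ramified at $p$, after almost any
radical is adjoined. Say that a $\zp$-extension $L/K_\infty$ is of {\em odd
type} if
\begin{enumerate}
\item[a.] $L/\Q$ is Galois and ramified at finitely many primes,
\item[b.] $\Gal(L/\Q)$ acts on $\Gal(L/K_\infty)$ by an odd character of
infinite order, and
\item[c.] no prime over $p$ splits completely in $L/K_\infty$.
\end{enumerate}
For $b$ as in Theorem A, the field $L_b$ is of odd type.

\begin{thmB}
Let $K$ be as in Theorem A, and let $L/K_\infty$ be of odd type. For almost all
$a$, the unramified Iwasawa module of $L(a^{1/p^\infty})$ is pseudo-null.
\end{thmB}

\subsection{Universal norms and cup products}

We work modulo $p$ over a fixed $L$ of odd type, and we regard the towers of
Theorem A as deformations of $L=L_b$. Two things must be removed: the inertia
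groups at the primes dividing $a$, and the Iwasawa module of $L$ itself, about
which we assume nothing.

Write $\fp[[\Gal(L/K_\infty)]]=\fp[[T]]$. After $T$ is inverted, the modules in
question become difference modules over $\fp((T))$. The field of constants is
$\fp$, so there are only finitely many maps between any two of them (Section
\ref{diff}). On the other hand, there are many universal norms from $L$ (Section
\ref{norms}). Comparing the two facts shows that, with very few exceptions, the
residues of universal norms at a new prime $\ell$ kill its inertia groups up to
a finite group (Section \ref{tame}). The estimate is uniform in the primes
already present, which is what allows the number of prime factors of $a$ to
grow. This step is an arithmetic version of the cyclic vector lemma. For tamely
ramified modules over the cyclotomic $\zp$-extension, see \cite{imo}.

What is left is removed by cup products with $a$ (Section \ref{cup}). The use of
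cup products to prove pseudo-nullity is due to McCallum and Sharifi
\cite{mcs,unram}. Our Proposition \ref{kill} is a version, with other local
conditions, of the first case of \cite[Theorem 6.3]{massey}; compare also
\cite{llsww}. We show that these products are governed by Frobenius elements in
a Heisenberg extension, as R\'edei symbols are \cite{stevenhagen}, and deduce
that they are rarely zero. In Section \ref{iwasawa}, we pass from primes to
integers by the method of Daboussi and K\'atai \cite{katai}. The final
specialization follows the study of generic $\zp$-extensions by Greenberg
\cite{gamma} and Monsky \cite{monsky}.

\section{Difference modules} \label{diff}

Through Section \ref{iwasawa}, we fix $K$ as in Theorem A and $L$ of odd type.
We also fix a finite set $\Sigma$ of prime numbers containing $p$ and all primes
that ramify in $L$. Implied constants may depend on $L$ and $\Sigma$. Set
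$$
  \mc{G}=\Gal(L/\Q),\quad G=\Gal(L/K_\infty),\quad
  \Omega=\fp[[\mc{G}]],\quad \Omega_0=\fp[[\Gal(L/K)]].
$$
Let $\chi$ be the character by which $\mc{G}$ acts on $G$. Choose a generator
$\sigma$ of $G$ and a lift $\gamma\in\mc{G}$ of a generator of
$\Gamma=\Gal(K_\infty/K)$. Put $T=\sigma-1$, $R=\fp[[T]]$, and $\kk=R[1/T]$.
Note that $T\Omega=\Omega T$ and that $\Omega_0$ is a Noetherian domain.

We call an $\Omega$-module {\em small} if it is finitely generated over $R$. Its
{\em rank} is its $R$-rank, which is zero exactly when the module is finite. A
small module is $\Omega_0$-torsion. The next lemma is due to Venjakob
\cite[Section 4]{venjakob}.

\begin{lemma} \label{simple}
Every nonzero two-sided ideal of $\Omega_0$ contains a power of $T$.
\end{lemma}

\begin{proof}
By Weierstrass preparation \cite[Section 3]{venjakob}, a nonzero element of
$\Omega_0$ is a unit times some $f=\sum f_i\gamma^i\in R[\gamma]$. Take such an
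$f$ in the ideal with as few terms as possible, and suppose that $f_j\neq0$.
Then
$$
  \sigma^{\chi(\gamma)^j}f-f\sigma
  =\sum_i f_i\,(\sigma^{\chi(\gamma)^j}-\sigma^{\chi(\gamma)^i})\gamma^i
$$
has exactly one term fewer. Hence $f=f_j\gamma^j$.
\end{proof}

By a {\em difference module}, we mean a finite-dimensional $\kk$-vector space
with an invertible semilinear action of $\gamma$. If $M$ is small, then $M[1/T]$
is a difference module.

\begin{lemma} \label{finite}
Let $V$ and $V'$ be difference modules of dimensions $d$ and $d'$.
\begin{enumerate}
\item[a.] There are at most $p^{dd'}$ homomorphisms from $V$ to $V'$.
\item[b.] The module $V$ has finitely many submodules, and at most $dp^{d^2}$
maximal ones. The same holds over $\Omega[1/T]$ if $V$ is an
$\Omega[1/T]$-module.
\item[c.] A nonzero $\lambda\in\kk[\gamma]$ has finite kernel on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
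If $\gamma$ fixed an element of $\kk$ outside $\fp$, it would fix a closed
subfield of finite index. As it acts with infinite order, its fixed field is
$\fp$. By the usual argument with a shortest relation, $\fp$-independent
$\gamma$-fixed vectors in $\Hom_{\kk}(V,V')$ are then $\kk$-independent. This
proves part a. A maximal submodule is the kernel of a map to one of at most $d$
composition factors, so part b follows by induction on $d$. The kernel in part c
is the group of maps to $V$ from the difference module
$\kk[\gamma^{\pm1}]/\kk[\gamma^{\pm1}]\lambda$.
\end{proof}

\section{Universal norms} \label{norms}

For a finite set of primes $S\supseteq\Sigma$, let $\Q_S$ be the maximal
extension of $\Q$ unramified outside $S$ and $\infty$, with Galois group $G_S$.
All cochains are continuous. Let $\Omega^\sharp$ denote $\Omega$, with
$g\in G_S$ acting by right multiplication by $g^{-1}$. We consider the left
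$\Omega$-modules
$$
  \mc{E}=H^1(G_\Sigma,\Omega^\sharp)\quad\text{and}\quad
  \mc{Y}=\Gal(\Q_\Sigma/L)^{\rm ab}\otimes\fp.
$$
A cocycle representing $\ep\in\mc{E}$ satisfies $\ep(gh)=\ep(g)+\ep(h)g^{-1}$.
Its restriction to $\mc{Y}$ satisfies $\ep(\lambda y)=\ep(y)\iota(\lambda)$ for
$\lambda\in\Omega$, where $\iota$ inverts group elements.

Identify $\fp$ with $\mu_p$ over $K$. By Shapiro's lemma and Kummer theory,
$\mc{E}$ is the inverse limit under norms, over number fields
$K\subseteq E\subset L$, of the groups of classes in $E^\times/E^{\times p}$
whose valuations outside $\Sigma$ are divisible by $p$. The next proposition is
the only place where we use that $\chi$ is odd.

\begin{proposition} \label{trace}
Let $\mc{E}'\subseteq\mc{E}$ and $\mc{Y}'\subseteq\mc{Y}$ be submodules with
small quotients. There exist $m\ge0$ and finitely many $\ep_i\in\mc{E}'$ and
$y_i\in\mc{Y}'$ such that $\sum_i\ep_i(y_i)=T^m$.
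\end{proposition}

\begin{proof}
Let $\mc{K}$ be the localization of $\Omega$ at the nonzero elements of
$\Omega_0$. It is a crossed product of a division ring and a finite group, so it
is Artinian and self-injective. Let $\rho\in\mc{G}$ be a complex conjugation,
and put $e_-=(1-\rho)/2$. We claim that
$\mc{K}\otimes_\Omega\mc{Y}\cong\mc{K}e_-$.

The group $G_\Sigma$ has $p$-cohomological dimension at most $2$ and finite
cohomology with finite $p$-primary coefficients \cite[Chapter VIII]{nsw}. Hence
$H_*(G_\Sigma,\Omega)$ is computed by a complex $P_2\to P_1\to P_0$ of finitely
generated projective $\Omega$-modules, and $\Hom_\Omega(P_\bullet,V)$ computes
$H^*(G_\Sigma,V)$ for simple $V$. Tate's Euler characteristic formula says that
$$
  \sum_i(-1)^i\dim\Hom_\Omega(P_i,V)=-\dim e_-V,
$$
and therefore $P_1\cong P_0\oplus P_2\oplus\Omega e_-$.

The complex has $H_0=\fp$ and $H_1=\mc{Y}$. As $\mu=0$, the $p$-part of the
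class group of $K_\infty$ is divisible, so $H^2(\Gal(\Q_\Sigma/K_\infty),\fp)=0$
by Kummer theory. By Shapiro's lemma and d\'evissage, the same holds over $L$,
and so $H_2=0$. Over $\mc{K}$, the complex is thus exact at both ends, and it
splits because projective modules are injective. The claim follows from the
Krull--Schmidt theorem.

The element $t=\sigma-\sigma^{-1}$ is a unit of $\mc{K}$, and $\rho t=-t\rho$.
So $e_-t+te_-=t$, whence $\mc{K}e_-\mc{K}=\mc{K}$. By the claim, we may write
$1=\sum f_i(y_i)$ with $y_i\in\mc{K}\otimes\mc{Y}$ and
$f_i\in\Hom_\Omega(\mc{Y},\Omega)\otimes\mc{K}$. Composition with $\iota$
identifies $\Hom_\Omega(\mc{Y},\Omega)$ with
$\Hom_{\mc{G}}(\mc{Y},\Omega^\sharp)$. The restriction map from $\mc{E}$ to the
latter group has cokernel contained in $H^2(\mc{G},\Omega^\sharp)\cong\fp$. The
image of $\mc{E}'$ therefore has torsion cokernel, as does the inclusion of
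$\mc{Y}'$.

Clearing denominators, we find a nonzero element of $\Omega_0$ that is a sum of
values $\ep(y)$ with $\ep\in\mc{E}'$ and $y\in\mc{Y}'$. Such sums form a
two-sided ideal of $\Omega$, and Lemma \ref{simple} finishes the proof.
\end{proof}

We turn to the local groups. For a prime $v\ne p$, let $g_v$ be the number of
primes of $K_\infty$ over $v$, and let $\mc{J}_v=H^1(\Q_v,\Omega^\sharp)$. Local
class field theory identifies $\mc{J}_v$ with the compact module induced from
the maximal elementary abelian $p$-quotient of the absolute Galois group of a
localization of $L$ over $v$. That quotient is generated by tame inertia, since
the residue fields of $K_\infty$ have no $p$-extensions. So $\mc{J}_v$ is small
of rank at most $g_v$. Define
$$
  \mc{E}_S=\ker\Bigl(\mc{E}\to\bigoplus_{v\in S-\{p\}}\mc{J}_v\Bigr)
  \quad\text{and}\quad g(S)=\sum_{v\in S-\{p\}}g_v.
$$
Then $\mc{E}/\mc{E}_S$ is small of rank at most $g(S)$.

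Let $F$ be a Frobenius element at $\ell\notin\Sigma$, and let $D\le\mc{G}$ be
the closed subgroup it generates. Then $[\mc{G}:DG]=g_\ell$, and $D\cap G=1$
since $D$ is abelian and $\chi(D)\ne1$. As $D$ contains a copy of $\zp$, no Tate
twist of $\Omega^\sharp$ has $D$-invariants. All classes in $\mc{J}_\ell$ are
therefore unramified, and evaluation at $F$ identifies $\mc{J}_\ell$ with
$$
  \mc{J}_D=\Omega/\Omega(F^{-1}-1)=\fp[[\mc{G}/D]],
$$
which is $R$-free of rank $g_\ell$.

Lastly, we introduce a variant of the Iwasawa module that descends exactly. Fix
a decomposition group $G_p$ at $p$ in the absolute Galois group of $\Q$. Let
$L'\subseteq\Q_S$ be Galois over $\Q$, with group $\mc{G}'$. Let $\mc{M}_S(L')$
be the compact $\fp[[\mc{G}']]$-module that receives the universal $1$-cocycle
on $G_S$ vanishing identically on $G_p$. If $L''\subseteq L'$ is Galois over
$\Q$, the universal property gives
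\begin{equation} \label{descent}
  \mc{M}_S(L'')=\mc{M}_S(L')_{\Gal(L'/L'')}.
\end{equation}
Let $\mc{X}_S(L')$ be the Galois group of the maximal elementary abelian
$p$-extension of $L'$ in $\Q_S$ in which all primes over $p$ split completely.
Let $\mc{G}'_p$ be the image of $G_p$ in $\mc{G}'$. There is an exact sequence
\begin{equation} \label{crowell}
  0\to\mc{X}_S(L')\to\mc{M}_S(L')\to\fp[[\mc{G}'/\mc{G}'_p]]\to\fp\to0.
\end{equation}
Indeed, the target of the universal cocycle with no condition at $p$ is an
extension of the augmentation ideal of $\mc{G}'$ by
$\Gal(\Q_S/L')^{\rm ab}\otimes\fp$ \cite[Section 5.6]{nsw}. One divides by the
image of the corresponding extension for $G_p$, induced to $\mc{G}'$, and uses
the snake lemma.

Since $\mu=0$, the module $\mc{M}_S(K_\infty)$ is finite. By \eqref{descent} and
Nakayama's lemma, $\mc{M}_S=\mc{M}_S(L)$ is small. By condition c, its submodule
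$\mc{X}_S(L)$ has finite index.

\begin{lemma} \label{inertia}
Let $\Sigma\subseteq S_0\subseteq S$. If
$\mc{E}_{S_0}\to\bigoplus_{\ell\in S-S_0}\mc{J}_\ell$ has finite cokernel, then
the surjection $\mc{M}_S\to\mc{M}_{S_0}$ has finite kernel.
\end{lemma}

\begin{proof}
By \eqref{crowell}, the kernel is the image of
$\bigoplus_{\ell\in S-S_0}\mc{J}_\ell$ in $\mc{X}_S(L)$. By Artin reciprocity,
the image of $\mc{E}_{S_0}$ in this sum maps to zero.
\end{proof}

\section{Tame ramification} \label{tame}

Let $\mc{F}$ be a submodule of $\mc{E}$. We call a prime $\ell\notin\Sigma$
{\em exceptional} for $\mc{F}$ if $\mc{F}\to\mc{J}_\ell$ has infinite cokernel.
Note that
\begin{equation} \label{gl}
  g_\ell\le[K:\Q]\,p^{r},\quad\text{where } p^r\,\|\,\ell^{p-1}-1.
\end{equation}

\begin{lemma} \label{classes}
The decomposition groups $D\le\mc{G}$ at the primes $\ell\notin\Sigma$ with
$g_\ell\le Y$ fall into $O(Y^2)$ conjugacy classes.
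\end{lemma}

\begin{proof}
Let $p^j$ be the largest power of $p$ not exceeding $Y$. The image $\bar D$ of
$D$ in $\mc{G}/G$ is procyclic and contains $\Gamma^{p^j}$, so there are $O(Y)$
choices for it. If $\delta$ generates $\bar D$, then its lifts to $\mc{G}$ form
$[G:G^{\chi(\delta)-1}]$ classes under conjugation by $G$. This index is $O(Y)$,
as $\chi(\bar D)\supseteq\chi(\Gamma)^{p^j}$.
\end{proof}

We need the following consequence of the effective Chebotarev theorem of
Lagarias and Odlyzko \cite[Theorem 9.2]{lo}. Let $\psi$ be a Galois character of
order $p$ of a number field $E$, cutting out a field of absolute degree $\nu$
and absolute discriminant $\Delta$. If $\log x\ge10\nu(\log\Delta)^2$, then
\begin{equation} \label{cheb}
  \sum_{N\mathfrak{l}^r\le x}\psi(\mathfrak{l})^r\log N\mathfrak{l}
  \ll x\exp\bigl(-c_1\sqrt{\nu^{-1}\log x}\,\bigr)
\end{equation}
for an absolute $c_1>0$, the sum being over powers of unramified primes. A
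possible exceptional zero belongs to a real character, here the trivial one, so
its contributions to the Frobenius classes cancel in this sum. For fields
unramified outside $\Sigma$, we have $\log\Delta\ll\nu\log\nu$
\cite[Section 1]{serre}.

\begin{proposition} \label{sparse}
Let $x$ be large, and put $Y=(\log x)^{1/20}$. If $\mc{E}/\mc{F}$ is small of
rank at most $Y$, then $O(x/(Y\log x))$ primes $\ell\le x$ are exceptional for
$\mc{F}$. The implied constant is independent of $\mc{F}$.
\end{proposition}

\begin{proof}
By \eqref{gl} and the Brun--Titchmarsh inequality, we may discard the primes
with $g_\ell>Y$. Choose a representative $D$ of each class in Lemma
\ref{classes}. An exceptional prime $\ell$ then has a Frobenius element
$F\in G_\Sigma$ whose image generates one of these groups $D$. Moreover, there
is a simple $\Omega[1/T]$-quotient $\varphi\colon\mc{J}_D[1/T]\to Q$ such that
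$\varphi(\ep(F))=0$ for all $\ep\in\mc{F}$. By Lemma \ref{finite}, there are
$O(Y^3p^{Y^2})$ pairs $(D,\varphi)$. We fix one and count the primes that give
rise to it.

Put $P=\varphi(\mc{J}_D)$, and let $n$ be the least power of $p$ with
$n\ge Y^3$. Let $E$ be the fixed field of $DG^n$, which has degree at most
$pY^4$. As $\mc{J}_D/T^n\mc{J}_D=\fp[[\mc{G}/DG^n]]$, the cocycle relation shows
that
$$
  \Phi\colon\Gal(\Q_\Sigma/E)\to\Hom(\mc{E},P/T^nP),\qquad
  \Phi(g)(\ep)=\varphi(\ep(g)),
$$
is a homomorphism. It factors through the maximal elementary abelian
$p$-quotient, which is finite. The element $\Phi(F)$ lies in the image $B$ of
$\Hom_\Omega(\mc{E}/\mc{F},P)$, and $|B|\le p^{Y^2}$ by Lemma \ref{finite}.

On the other hand, the image of $\Phi$ is large. Using Proposition \ref{trace},
fix once and for all an identity $T^m=\sum_{i=1}^h\ep_i(y_i)$ with
$\ep_i\in\mc{E}$ and $y_i\in\mc{Y}$. For $\lambda\in\Omega$, we have
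$$
  T^m\varphi(\lambda)\equiv\sum_{i=1}^h\Phi(\iota(\lambda)y_i)(\ep_i)
  \bmod T^nP.
$$
Hence $|{\rm im}\,\Phi|^h\ge|T^mP/T^nP|\ge p^{n-m}$. The subgroup $\Phi^{-1}(B)$
thus cuts out an elementary abelian $p$-extension $E'/E$ with
$$
  [E':E]\ge p^{(Y^3-m)/h-Y^2}.
$$

Each $\ell$ that we are counting lies under a prime of $E$ of norm $\ell$ that
splits completely in $E'$. The estimate \eqref{cheb} applies to the nontrivial
characters of $\Gal(E'/E)$, because $\nu\ll(\log x)^{1/5}$. For the trivial
character, the corresponding sum is $O([E:\Q]x)$. By orthogonality, the number
of our primes is
$$
  \ll Y^4x\,p^{Y^2-(Y^3-m)/h}+x\exp\bigl(-c_2(\log x)^{2/5}\bigr)
$$
for some $c_2>0$. As $Y^2=(\log x)^{1/10}$, the sum of these bounds over all
$(D,\varphi)$ is $o(x/(Y\log x))$.
\end{proof}

For a positive integer $a$, let $S(a)$ be the union of $\Sigma$ and the set of
primes dividing $a$. For $z\ge\max\Sigma$, let $S_z(a)$ consist of the primes in
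$S(a)$ that are at most $z$.

\begin{corollary} \label{integers}
Given $C$ and $\delta>0$, the following holds for all sufficiently large $z$.
Suppose that to each set $S\supseteq\Sigma$ of primes at most $z$ is attached a
submodule $\mc{F}(S)$ of $\mc{E}$, with small quotient of rank at most $g(S)+C$.
Then the integers $a$ for which
$$
  \mc{F}(S_z(a))\to\bigoplus_{\ell\mid a,\ \ell>z}\mc{J}_\ell
$$
has infinite cokernel have upper density less than $\delta$.
\end{corollary}

\begin{proof}
If the cokernel is infinite, then some prime $\ell>z$ dividing $a$ is
exceptional for the kernel $\mc{F}_\ell$ of the map from $\mc{F}(S_z(a))$ to the
summands with index less than $\ell$. For each power $x\ge z$ of $2$, we count
the pairs $(m,\ell)$ with $a=m\ell\le X$ and $x/2<\ell\le x$ for which this
happens. Put $Y=(\log x)^{1/20}$, and take $z$ so large that $C\le Y/2$.

Suppose first that $g(S_x(m))\le Y/2$. Then $\mc{E}/\mc{F}_\ell$ has rank at
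most $Y$. As $\ell$ varies, the number of possible $\mc{F}_\ell$ is at most one
more than the number of prime factors of $m$ in $(x/2,x]$. This is $O(1)$ on
average over $m\le2X/x$. So Proposition \ref{sparse} gives $O(X/(Y\log x))$
pairs.

To treat the other $m$, note that the solutions of $\ell^{p-1}\equiv1\bmod p^r$
lie in $p-1$ residue classes and exceed $p^{r/(p-1)}$. By the Brun--Titchmarsh
inequality, the sum of the reciprocals of the prime solutions up to $x$ is
$O(p^{-r}\log\log x+p^{-r/(p-1)})$. By \eqref{gl}, the average of
$\min\{g(S_x(m)),Y\}$ over $m\le2X/x$ is therefore at most
$$
  g(\Sigma)+\sum_{p\neq\ell\le x}\frac{\min\{g_\ell,Y\}}{\ell}
  \ll(\log\log x)^2+Y^{1-1/(p-1)}.
$$
The $m$ with $g(S_x(m))>Y/2$ thus form a proportion $O(Y^{-1/(p-1)})$. They give
$O(XY^{-1/(p-1)}/\log x)$ pairs.

Summing over $x$, we obtain $O(X(\log z)^{-1/(20(p-1))})$ integers in all.
\end{proof}

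\section{Cup products} \label{cup}

Let $S\supseteq\Sigma$, let $P$ be a quotient of $\mc{M}_S$, and let
$c\colon G_S\to P$ be the induced cocycle. The pairing $(w,\lambda)\mapsto\lambda
w$ on $P\times\Omega^\sharp$ is Galois equivariant when its target $P$ is given
the trivial action. For a cocycle $\ep$ with class in $\mc{E}_S$, we obtain a
$2$-cocycle with trivial coefficients,
$$
  (c\cup\ep)(g,h)=\ep(h)g^{-1}c(g).
$$
Its class is locally trivial at every prime in $S$. Now
$H^2(G_S,\fp)\to\bigoplus_{v\in S}H^2(\Q_v,\fp)$ is injective by Poitou--Tate
duality, since an $S$-unit of $\Q$ that is a local $p$th power at each $v\in S$
is a $p$th power. As $P$ is a product of copies of $\fp$, there is a cochain
$e\colon G_S\to P$ with $de=c\cup\ep$.

For $v\in S-\{p\}$, there is a unique $t_v\in\Omega$ such that
$\ep(g)=t_v(g^{-1}-1)$ on a chosen decomposition group at $v$. On this group,
\begin{equation} \label{ev}
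  e_v=e+c\cup t_v,\qquad e_v(g)=e(g)+t_vg^{-1}c(g),
\end{equation}
is a homomorphism. So is the restriction $e_p$ of $e$ to $G_p$. For
$a\in\Z[1/S]^\times$, with Kummer cocycle $\kappa_a\colon G_S\to\mu_p$, define
$$
  (a,\ep)=\sum_{v\in S}\inv_v(\kappa_a\cup e_v)\in P.
$$
By reciprocity, this is independent of $e$. Replacing $\ep$ by $\ep+ds$ and $e$
by $e-c\cup s$ does not change the $e_v$. Conjugating a decomposition group at
$v\neq p$ transports $e_v$ to the conjugate group. The symbol is additive in $a$
and $\Omega$-linear in $\ep\in\mc{E}_S$.

If $c$, $\ep$, and $e$ are unramified at some $\ell\in S-\Sigma$, then the term
at $\ell$ is
\begin{equation} \label{unramified}
  \pm\,{\rm ord}_\ell(a)\,e_\ell(F)
\end{equation}
for a Frobenius element $F$ and a universal sign. In particular, a symbol with
values in $P$ is unchanged if $S$ is enlarged, provided that it remains defined.

Suppose that $p\nmid{\rm ord}_\ell(a)$ for some $\ell\notin\Sigma$, and put
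$L'=L(a^{1/p^\infty})$. Then $G'=\Gal(L'/L)$ is identified with $\zp(1)$ by
Kummer theory, and $\Gal(L'/\Q)=G'\rtimes\mc{G}$, with $\mc{G}$ the stabilizer
of a compatible system of roots of $a$. Choose a generator $\tau$ of $G'$, and
put $U=\tau-1$. The module $\mc{M}'=\mc{M}_S(L')$ has
$\mc{M}'/U\mc{M}'=\mc{M}_S$, so it is finitely generated over
$\fp[[G\times G']]=\fp[[T,U]]$.

\begin{proposition} \label{kill}
The map $U\colon\mc{M}_S\to U\mc{M}'/U^2\mc{M}'$ kills $(a,\mc{E}_S)$. If
$(a,\mc{E}_S)$ has finite index in $\mc{M}_S$, then $\mc{M}'$ is a torsion
$\fp[[T,U]]$-module.
\end{proposition}

\begin{proof}
Use $\tau$ to identify $\mu_p$ with $\fp(1)$, and write $\kappa=\kappa_a$. Let
$\tilde c$ be the universal cocycle with values in $W=\mc{M}'/U^2\mc{M}'$. From
now on, we let $G_S$ act on $W$ through $\mc{G}$ alone. Then $\tilde c$ is a
cochain with
$$
  d\tilde c(g,h)=-\kappa(g)\,U\,gc(h).
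$$
Let $\omega$ be the cyclotomic character modulo $p$, and let $\theta$ be the
automorphism of $\Omega$ with $\theta(g)=\omega(g)^{-1}g$. We have
$\theta(\lambda)U=U\lambda$ on $W$, and $\theta\ep$ is a cocycle with values in
$\Omega^\sharp(1)$. It follows that
\begin{align*}
  d(\tilde c\cup\theta\ep)(g,h,k)
  &=-\theta\bigl(\ep(k)h^{-1}g^{-1}\bigr)\kappa(g)\,U\,gc(h)\\
  &=-\kappa(g)\,U\,(c\cup\ep)(h,k).
\end{align*}
Hence $\xi=\tilde c\cup\theta\ep-U(\kappa\cup e)$ is a $2$-cocycle on $G_S$. It
takes values in $W\otimes\mu_p$, with Galois acting on the second factor only.

At $p$, we have $\tilde c=0$, so $\xi=-U(\kappa\cup e_p)$. At $v\in S-\{p\}$,
the same computation gives
$$
  d(\tilde c\cup\theta t_v)=-U(\kappa\cup c\cup t_v)-\tilde c\cup\theta\ep,
$$
so $\xi$ is cohomologous there to $-U(\kappa\cup e_v)$. The local invariants of
$\xi$ sum to zero, which says that $U(a,\ep)=0$ in $W$.

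If the index is finite, then $U\mc{M}'/U^2\mc{M}'$ is finite. By Nakayama's
lemma, the localization of $U\mc{M}'$ at the prime $(U)$ is zero.
\end{proof}

We next show that the symbols are rarely trivial. Here $\pi(x)$ is the number of
primes up to $x$.

\begin{proposition} \label{pairs}
Let $Q$ be a nonzero quotient of $\mc{M}_S[1/T]$. For all but $o(\pi(x)^2)$
pairs of primes $q,q'\le x$, the map
$(q/q',\,\cdot\,)\colon\mc{E}_{S\cup\{q,q'\}}\to Q$ is nonzero.
\end{proposition}

\begin{proof}
We begin by choosing a universal norm. Let $P$ be the image of $\mc{M}_S$ in
$Q$, and put $N=\Gal(\Q_S/L)$. The homomorphism $c\colon N\to P$ has infinite
image by \eqref{crowell} and condition c. Apply Proposition \ref{trace} to
$\mc{E}_S$ and the image in $\mc{Y}$ of the kernel of $c|_N$. As $T^mc(N)$ is
infinite, we find $\ep\in\mc{E}_S$ and $y_0\in N$ such that $c(y_0)=0$ and
$\ep(y_0)c(N)$ is infinite. Fix a cocycle for $\ep$ and a cochain $e$ on $G_S$
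with $de=c\cup\ep$.

Let $Z$ be the common kernel of $c$ and $\ep$ on $N$. For $y\in N$ and
$g\in G_S$, we have $e(yg)=e(y)+e(g)-\ep(g)c(y)$. So for $z\in Z$,
\begin{equation} \label{central}
  c(zg)=c(g),\qquad\ep(zg)=\ep(g),\qquad e(zg)=e(z)+e(g).
\end{equation}
The commutator $[y_0,y]$ lies in $Z$, and
$$
  e([y_0,y])=e(y_0y)-e(yy_0)=\ep(y_0)c(y).
$$
Thus $e|_Z$ is a homomorphism with infinite image.

Call a pair of distinct primes outside $S$ {\em bad} if the map in the statement
is zero. By \eqref{gl} and Lemma \ref{classes}, it suffices to count the bad
pairs whose decomposition groups are conjugate to given subgroups $D$ and $D'$
of $\mc{G}$. Let $H$ and $H'$ be the inverse images of $D$ and $D'$ in $G_S$.
Let $\mc{H}$ be the open and closed subset of $H\times H'$ consisting of the
pairs $(F,F')$ whose images generate $D$ and $D'$, respectively. We claim that
the Frobenius pairs in $\mc{H}$ of bad pairs of primes lie in a closed set of
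Haar measure zero in $H\times H'$.

The map $u(F,F')=(\ep(F),\ep(F'))$ is a continuous homomorphism from $H\times
H'$ to the difference module $(\mc{J}_D\oplus\mc{J}_{D'})[1/T]$. This module has
finitely many submodules, and the inverse image of each is a closed subgroup,
which is either open or null. Remove the null ones from $\mc{H}$, leaving an
open set $\mc{O}$. On $\mc{O}$, the difference submodule generated by $u(F,F')$
is locally constant. By Cramer's rule, the monic $\lambda\in\kk[\gamma]$ of
least degree with $\lambda u(F,F')=0$ then varies continuously on $\mc{O}$.

There are unique $t,t'\in\Omega[1/T]$ with
$$
  \lambda\ep(F)=t(F^{-1}-1)\quad\text{and}\quad
  \lambda\ep(F')=t'(F'^{-1}-1).
$$
Locally on $\mc{O}$, a fixed power of $T$ multiplies $\lambda$, $t$, and $t'$
into the compact ring $\Omega$. As $t$ and $t'$ have closed graphs, they are
continuous. We therefore have a continuous function $\Psi\colon\mc{O}\to Q$
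given by
$$
  \Psi(F,F')=\lambda e(F)+tF^{-1}c(F)-\lambda e(F')-t'F'^{-1}c(F').
$$

Suppose that $(F,F')\in\mc{O}$ is a Frobenius pair for a bad pair $(q,q')$. For
large $m$, the class $T^m\lambda\ep$ lies in $\mc{E}_{S\cup\{q,q'\}}$. Computing
its symbol with the cochain $T^m\lambda e$, we obtain from \eqref{ev} and
\eqref{unramified} that
$$
  0=\lambda\sum_{v\in S}\inv_v(\kappa_{q/q'}\cup e_v)\pm\Psi(F,F').
$$
The sum depends only on the classes of $q/q'$ in the groups
$\Q_v^\times/\Q_v^{\times p}$ for $v\in S$. It thus lies in a fixed finite
subgroup $P_0$ of $P$, and $\Psi(F,F')\in\lambda P_0$. This is a closed
condition on $\mc{O}$.

By \eqref{central}, replacing $F$ by $zF$ with $z\in Z$ preserves $\mc{O}$,
$\lambda$, $t$, and $t'$, and it adds $\lambda e(z)$ to $\Psi$. The homomorphism
$\lambda e$ on $Z$ has infinite image by Lemma \ref{finite}c. So our condition
holds on a null subset of each $Z$-orbit, and hence on a null subset of
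$\mc{O}$. Together with $\mc{H}-\mc{O}$, this is the closed null set of the
claim.

Let $\mc{B}$ be the closure of the set of Frobenius pairs in $\mc{H}$ of bad
pairs. It is null and stable under conjugation by $H\times H'$. Given
$\delta>0$, choose a finite quotient of $G_S$ in which the images satisfy
$|\bar{\mc{B}}|\le\delta|\bar H||\bar H'|$. A bad pair lies under a pair of
degree one primes of the fixed fields of $\bar H$ and $\bar H'$ with Frobenius
pair in $\bar{\mc{B}}$. By the Chebotarev density theorem over these two fields,
there are at most $(\delta+o(1))\pi(x)^2$ such pairs.
\end{proof}

\section{Iwasawa theory} \label{iwasawa}

We can now prove the result from which the theorems of the introduction follow.

\begin{theorem} \label{main}
For almost all $a$, the group $(a,\mc{E}_{S(a)})$ has finite index in
$\mc{M}_{S(a)}$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{integers} with $\mc{F}(S)=\mc{E}_S$, and then Lemma
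\ref{inertia}. If $z$ is large, the map $\mc{M}_{S(a)}\to\mc{M}_{S_z(a)}$ has
finite kernel for all $a$ outside a set of arbitrarily small upper density. If
the index is infinite for such an $a$, then $(a,\mc{E}_{S(a)})$ maps to zero in
a simple quotient $Q$ of $\mc{M}_{S_0}[1/T]$, where $S_0=S_z(a)$. For given $z$,
there are finitely many pairs $(S_0,Q)$ by Lemma \ref{finite}. So it suffices to
fix one and to show that
$$
  B=\{a\mid S(a)\supseteq S_0\text{ and }(a,\mc{E}_{S(a)})=0\text{ in }Q\}
$$
has density zero.

Let $\delta>0$. By \eqref{gl}, we may choose $C_0$ so that, for large $x$, the
proportion of primes $q\in(x,2x]$ with $g_q>C_0$ is less than $\delta$. Choose
$z_1\ge\max S_0$ for which Corollary \ref{integers} holds with $\delta$ and
$C=g(S_0)+2C_0+\dim Q$. Let $S_1$ be the set of all primes up to $z_1$. Call a
pair of distinct primes $q,q'>z_1$ {\em good} if $g_q,g_{q'}\le C_0$ and
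$$
  (q/q',\,\cdot\,)\colon\mc{E}_{S_1\cup\{q,q'\}}\to Q
$$
is nonzero. By Proposition \ref{pairs}, all but a proportion $3\delta$ of the
pairs of primes in $(x,2x]$ are good when $x$ is large.

We claim that, for a good pair, the integers $m$ with $mq,mq'\in B$ have upper
density less than $\delta$. For $\Sigma\subseteq S\subseteq S_1$, let
$\mc{F}(S)$ be the kernel of the nonzero map
$$
  (q/q',\,\cdot\,)\colon\mc{E}_{S\cup S_0\cup\{q,q'\}}\to Q.
$$
Then $\mc{E}/\mc{F}(S)$ is small of rank at most $g(S)+C$. Suppose that
$mq,mq'\in B$, and put $S=S_{z_1}(m)$, which contains $S_0$. By additivity,
$(q/q',\,\cdot\,)$ vanishes on $\mc{E}_{S(mqq')}$. If $\mc{F}(S)$ mapped to
$\bigoplus_{\ell\mid m,\,\ell>z_1}\mc{J}_\ell$ with finite cokernel, then
$\mc{F}(S)+\mc{E}_{S(mqq')}$ would have finite index in
$\mc{E}_{S\cup\{q,q'\}}$. Our nonzero map would then have finite image, which is
impossible for an $R$-linear map to $Q$. The claim now follows from Corollary
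\ref{integers}.

Let $\mc{P}$ be the set of primes in $(x,2x]$ for a fixed large $x$, and let
$r(m)$ count the $q\in\mc{P}$ with $mq\in B$. We have shown that the upper mean
value of $r(m)^2$ is at most $4\delta|\mc{P}|^2$. By the Cauchy--Schwarz
inequality, as $X\to\infty$,
$$
  \sum_{a\in B,\ a\le X}\#\{q\in\mc{P}: q\mid a\}\le\sum_{m\le X/x}r(m)
  \le(4\sqrt\delta+o(1))\,X\sum_{q\in\mc{P}}\frac1q.
$$
The inequality between the outer terms persists if $\mc{P}$ is a finite disjoint
union of such sets, and then $A=\sum_{q\in\mc{P}}1/q$ can be made as large as we
please. By the Tur\'an--Kubilius inequality, the left-hand side is
$A\,|B\cap[1,X]|+O(\sqrt A\,X)$. So $B$ has upper density at most
$4\sqrt\delta+O(A^{-1/2})$, and the result follows.
\end{proof}

Almost all $a$ are exactly divisible by some prime outside $\Sigma$. Theorem
\ref{main} and Proposition \ref{kill} therefore give the following.

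\begin{corollary} \label{torsion}
For almost all $a$, the field $L'=L(a^{1/p^\infty})$ has
$\Gal(L'/K_\infty)\cong\zp^2$, and $\mc{M}_{S(a)}(L')$ is a finitely generated
torsion $\fp[[\Gal(L'/K_\infty)]]$-module.
\end{corollary}

\begin{proof}[Proof of Theorem B]
Take $a$ as in Corollary \ref{torsion}, and put $H=\Gal(L'/K_\infty)$. The
quotient of $\mc{Z}_{L'}/p\mc{Z}_{L'}$ by the decomposition groups over $p$ is a
quotient of $\mc{X}_{S(a)}(L')$. It is thus finitely generated and torsion over
$\fp[[H]]$, by \eqref{crowell}. The decomposition groups generate a quotient of
a finite sum of modules $\fp[[H/H_v]]$, with $H_v\ne1$ by condition c. So
$\mc{Z}_{L'}/p\mc{Z}_{L'}$ is finitely generated and torsion over $\fp[[H]]$,
and hence $\mc{Z}_{L'}$ is so over $\zp[[H]]$. For a
$\zp[[\Gal(L'/K)]]$-module that is finitely generated over $\zp[[H]]$, being
$\zp[[H]]$-torsion is equivalent to being pseudo-null \cite[Lemma 3.1]{hs}.
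\end{proof}

\begin{proof}[Proof of Theorem A]
Take $L=L_b$ and $a$ as in Corollary \ref{torsion}, and put $S=S(a)$. Let $f$ be
a nonzero element of $\fp[[T,U]]$ that kills $\mc{M}_S(L')$. The fields
$L_\alpha$ with $\alpha=a^ib^j$ are the $\zp$-extensions of $K_\infty$ in $L'$,
and they are Galois over $\Q$. The kernels of the maps
$$
  \fp[[T,U]]\to\fp[[\Gal(L_\alpha/K_\infty)]]
$$
are distinct primes of height one, so only finitely many of them contain $f$.
For every other $\alpha$, the module $\mc{M}_S(L_\alpha)$ is finite by
\eqref{descent}.

For such an $\alpha$, the sequence \eqref{crowell} shows that
$\mc{X}_S(L_\alpha)$ is finite and that $L_\alpha$ has finitely many primes over
$p$. Hence $\mc{Z}_{L_\alpha}/p\mc{Z}_{L_\alpha}$ is finite, and
$\mc{Z}_{L_\alpha}$ is finitely generated over $\zp$. It is pseudo-null, again
by \cite[Lemma 3.1]{hs}.

Finally, let $E$ be a number field in $L_\alpha$. Restricting unramified
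characters to $L_\alpha$ bounds the $p$-rank of its class group by
$$
  \dim\mc{Z}_{L_\alpha}/p\mc{Z}_{L_\alpha}+\dim H^1(\Gal(L_\alpha/E),\fp).
$$
The second term is bounded, since a compact $p$-adic Lie group has finite rank.
\end{proof}

The same argument lets all of the exponents vary.

\begin{corollary} \label{haar}
For almost all $n$, the module $\mc{Z}_{L_\alpha}$ is finitely generated over
$\zp$ for all $\alpha$ in an open subset of full measure of the projective space
of $\Z[1/pn]^\times\otimes\qp$.
\end{corollary}

\begin{proof}
Take $b=p$, $a=n$, and $S=S(n)$ in the last proof, and consider the set of
$\alpha$ for which $\mc{M}_S(L_\alpha)$ is finite. By \eqref{descent}, a point
$\alpha$ lies in this set if and only if $\dim\mc{M}_S(E)<[E:K_\infty]$ for some
finite layer $E$ of $L_\alpha/K_\infty$. So the set is open, and it contains a
point $\alpha_0$. For any $\alpha\ne\alpha_0$, the module
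$\mc{M}_S(L_{\alpha_0}L_\alpha)$ over $\fp[[\zp^2]]$ is finite modulo a prime of
height one, hence torsion. As above, our set then contains all but finitely many
points of each line through $\alpha_0$. Now apply Fubini's theorem.
\end{proof}

\section{Examples} \label{examples}

Since $\Sigma$ may be enlarged at will, we obtain cases of the analogue of
Conjecture B of Coates and Sujatha \cite{cs} on fine Selmer groups.

\begin{corollary} \label{fine}
Let $K$ and $b$ be as in Theorem A. Let $A$ be an abelian variety over $K$ such
that $K(A[p])/K$ is a $p$-extension. For almost all $a$ and all but finitely
many $(i:j)$, the Pontryagin dual of the fine Selmer group of $A[p^\infty]$ over
$L_{a^ib^j}$ is finitely generated over $\zp$.
\end{corollary}

\begin{proof}
Include the primes of bad reduction in $\Sigma$, and take $\alpha=a^ib^j$ with
$\mc{M}_S(L_\alpha)$ finite, where $S=S(a)$. For a finite Galois module $M$,
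consider the group of classes in $H^1(\Gal(\Q_S/L_\alpha),M)$ that are trivial
at the finitely many primes over $p$. It is finite for $M=\fp$. By d\'evissage,
it is finite for $M=A[p]$. A subgroup of finite index in the $p$-torsion of the
fine Selmer group comes from such classes, and Nakayama's lemma applies.
\end{proof}

\begin{remark}
The corollary is unconditional for an elliptic curve over $\Q$ with a rational
$p$-isogeny, as $K$ can then be taken to be abelian.
\end{remark}

We end by showing that the modules of Theorem A are far from trivial.

\begin{proposition} \label{large}
Let $\alpha\in\Q^\times\otimes\zp$ have nonzero valuation at exactly $s\ge3$
primes other than $p$. If $\mc{Z}_{L_\alpha}$ is finitely generated over $\zp$,
then its $\zp$-rank is at least $(s-3)^2$.
\end{proposition}

\begin{proof}
We may assume that $K=\Q(\mu_p)$, since restriction to the module for this field
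has finite cokernel. Let $S$ consist of $p$ and the $s$ primes, and put
$\mc{G}=\Gal(L_\alpha/\Q)$. Let $V$ be the extension of $\qp$ by $\qp(1)$ defined
by $\alpha$, and put $V_k=({\rm Sym}^kV)(1)$ for $k\ge0$. This is a uniserial
$\mc{G}$-module with factors $\qp(1),\ldots,\qp(k+1)$, the last being its socle.

The group $H^2(G_S,V_k)$ surjects onto $H^2(G_S,\qp(1))$, which has dimension
$s$. The global and local Euler characteristic formulas then give
$$
  \dim H^1(G_S,V_k)\ge s+\frac{k+1}2\quad\text{and}\quad
  \dim H^1(\qp,V_k)\le k+2.
$$
By inflation-restriction, we also have $\dim H^1(\mc{G},V_k)\le1$. A class that
is trivial at $p$ becomes everywhere unramified over $L_\alpha$, whose
localizations at the other primes in $S$ have no $p$-extensions. Therefore
$$
  \dim\Hom_{\mc{G}}(\mc{Z}_{L_\alpha},V_k)\ge s-\frac{k+5}2.
$$

The image of a nonzero map from $\mc{Z}_{L_\alpha}\otimes\qp$ to $V_k$ contains
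the socle. So the left-hand side is at most the dimension of the generalized
eigenspace in $\mc{Z}_{L_\alpha}\otimes\qp$ on which a lift of a generator of
$\Gamma$ has the same eigenvalue as on $\qp(k+1)$. Summing over $0\le k\le2s-5$,
we find that the rank is at least $(s-\frac52)(s-2)$.
\end{proof}

Almost all $a$ have $(1+o(1))\log\log a$ prime factors. Thus, for almost all $a$
and all but finitely many integers $j$, the unramified Iwasawa module of
$\Q(\mu_{p^\infty},(p^ja)^{1/p^\infty})$ is a finitely generated $\zp$-module of
rank at least $(1-o(1))(\log\log a)^2$.

\end{document}
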